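\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vl}{\vec\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\polylog}{polylog}

\title[A computational threshold for skewed colorings]{A Computational Threshold for Sampling Colorings with Fixed Color Class Sizes}
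\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuchukova, Perkins and Povill showed how to sample equitable and nearly equitable colorings of graphs of maximum degree $\Delta$. They conjectured that sampling remains possible for arbitrary prescribed color class sizes of at most $n/(2\Delta)$. We prove the conjecture for all large $\Delta$ and determine the optimal constant, which is $e/(1+e)\approx0.731$ in place of $1/2$. For large $\Delta$ and any fixed number of colors, colorings with prescribed class sizes at most $(\frac e{1+e}-\delta)\frac n\Delta$ can be sampled in time $\tilde O(n^2)$. At $(\frac e{1+e}+\delta)\frac n\Delta$ there is a fixed number of colors for which no polynomial-time sampler exists unless NP${}={}$RP. For every $\Delta\ge2$ we also give a near-linear time sampler for class sizes at most $n/(2\Delta+1)$.
\end{abstract}

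\maketitle

\section{Introduction}

\subsection{Sampling with One Size Constraint}
Throughout, $G=(V,E)$ is a graph with $n$ vertices and maximum degree at most $\Delta$. The complexity of sampling a single independent set of a given size is well understood. For $\Delta\ge3$ let
\[
\lambda_*(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta},\qquad
\alpha_*(\Delta)=\frac{\lambda_*}{1+(\Delta+1)\lambda_*}=\Big(\frac e{1+e}+o_\Delta(1)\Big)\frac1\Delta .
\]
Here $\lambda_*$ is the uniqueness threshold of the hard-core model. Davies and Perkins \cite{DP} proved that independent sets of size $\alpha n$ can be sampled in polynomial time if $\alpha<\alpha_*$, and cannot if $\alpha>\alpha_*$ unless NP${}={}$RP. We show that, to first order in $\Delta$, the same threshold governs partitions of $V$ into independent sets of given sizes.

\subsection{Sampling Colorings with Prescribed Class Sizes}
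Let $\vec n=(n_1,\dots,n_q)$ be nonnegative integers with sum $n$. An \emph{$\vec n$-coloring} is a proper coloring that uses each color $c$ exactly $n_c$ times. To \emph{$\eps$-sample} a distribution means to produce an output whose law is within total variation distance $\eps$ of it. As in \cite{KPP}, $\Delta$ and $q$ are constants. Unless stated otherwise, $O(\cdot)$, $\Omega(\cdot)$ and $\polylog$ may depend on them and on the other fixed parameters. Running times count arithmetic operations.

Without size constraints, colorings can be sampled for $q>2\Delta$ by work of Jerrum \cite{Jer} and for $q>11\Delta/6$ by work of Vigoda \cite{Vig}. Recently Yang \cite{Yang} reached $(1+1/e+\delta)\Delta$ and Boban et al.\ \cite{Bob} reached $(1+\delta)\Delta$, both for large $\Delta$, and Mizgerd \cite{Miz} proved rapid mixing for all $q\ge\Delta+2$. In these theorems all permitted colors have the same weight, whereas skewed class sizes call for very unequal weights.

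With size constraints, Kuchukova, Perkins and Povill \cite{KPP} sample equitable colorings for $q\ge2\Delta$ in time $\tilde O(n^{(q+1)/2})$. For $q\ge2\Delta+1$ they sample $\vec n$-colorings in time $\tilde O(n^q)$, provided that every $n_c/n$ is within a small constant of $1/q$. They made two conjectures about general $\vec n$. The first, that an $\vec n$-coloring exists whenever $\max_cn_c\le\lfloor n/(\Delta+1)\rfloor$, has been proved by Birken \cite{Bir}. The second is the subject of this paper.

\begin{conjecture}[\cite{KPP}]\label{conj}
Uniform $\vec n$-colorings can be approximately sampled in polynomial time whenever $\max_cn_c\le\lfloor n/(2\Delta)\rfloor$.
\end{conjecture}

Our main theorem goes beyond the conjectured range when $\Delta$ is large. It places no lower bound on the class sizes.

\begin{theorem}[Sampling below the threshold]\label{thm:main}
For every $\delta>0$ there is $\Delta_0$ such that the following holds for all fixed $\Delta\ge\Delta_0$ and $q$. Given $G$, $\eps$ and $\vec n$ with
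\[
\max_cn_c\le\Big(\frac e{1+e}-\delta\Big)\frac n\Delta,
\]
one can $\eps$-sample a uniform $\vec n$-coloring of $G$ in time $n^2\polylog(n/\eps)$.
\end{theorem}

The constant $e/(1+e)$ is optimal. In particular, sampling becomes hard strictly inside the range where Birken's theorem guarantees existence.

\begin{theorem}[Hardness above the threshold]\label{thm:hard}
Let $\Delta\ge3$ and $\alpha_*(\Delta)<\alpha\le1/(\Delta+1)$. There is a constant $q$ such that, unless $\mathrm{NP}=\mathrm{RP}$, no algorithm running in time polynomial in $n$ and $1/\eps$ can $\eps$-sample a uniform $\vec n$-coloring for all $G$ and all $\vec n=(n_1,\dots,n_q)$ with $\max_cn_c\le\alpha n$.
\end{theorem}

For small degrees we obtain the conjecture with $2\Delta+1$ in place of $2\Delta$.

\begin{theorem}[Sampling in every degree]\label{thm:all}
Fix $\Delta\ge2$ and $q$. There is $\delta>0$ such that, given $G$, $\eps$ and $\vec n$ with $\max_cn_c\le(\frac1{2\Delta+1}+\delta)n$, one can $\eps$-sample a uniform $\vec n$-coloring of $G$ in time $n\polylog(n/\eps)$.
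\end{theorem}

Thus Conjecture \ref{conj} remains open only for finitely many $\Delta$, and only when the largest class size lies between $n/(2\Delta+1)$ and $n/(2\Delta)$. We do not determine the exact threshold for a fixed $\Delta$, and we do not treat $q$ growing with $n$.

\subsection{Short Preliminaries: Normalized Fugacities}
For fugacities $\vl\in(0,\infty)^q$, the \emph{coloring model} is the measure $\mu_{\vl}(\sigma)=\prod_v\lambda_{\sigma(v)}/Z(\vl)$ on proper colorings. Let $X_c$ be the number of vertices of color $c$, and let $M_c=\E X_c$. Conditioned on $\vec X=\vec n$, the measure is uniform on $\vec n$-colorings. We write $\Gamma_v=\Gamma_v(\sigma)$ for the set of colors absent from the neighborhood $N(v)$, and $\sigma^{v,c}$ for $\sigma$ with $v$ recolored $c$. Put
\[
a_c=\frac{\lambda_c}{1+\lambda_c},\qquad a(B)=\sum_{c\in B}a_c,\qquad\text{so that}\quad\lambda_c(1-a_c)=a_c .
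\]
Scaling $\vl$ does not change $\mu_{\vl}$, and we fix the scale as follows.

\begin{definition}
Let $q\ge\Delta+3$. The vector $\vl$ is \emph{normalized} if the $q-2$ smallest of the numbers $a_c$ sum to $\Delta$. Every $\vl$ has a unique normalized multiple. Let $\rho(\vl)$ be the largest coordinate of that multiple.
\end{definition}

If $\vl$ is normalized and $\rho(\vl)\le r$, then $a_c\le r/(1+r)$ for all $c$, and hence
\begin{equation}\label{eq:tail}
a([q]\setminus B)\ge\Delta\ \text{ if }|B|\le2,\qquad
a([q]\setminus B)\ge\frac\Delta{1+r}\ \text{ if }|B|\le\Delta+2 .
\end{equation}
Since $a_c$ increases with $\lambda_c$, we also have
\begin{equation}\label{eq:cont}
\rho(\vl')\le e^{2t}\rho(\vl)\qquad\text{whenever }|\log(\lambda'_c/\lambda_c)|\le t\text{ for all }c .
\end{equation}

\subsection{From Class Sizes to Fugacities}
The argument of \cite{KPP} works in a small zero-free neighborhood of $\vl=\vec1$. We need to control fugacities far from $\vec1$, knowing only the expected class sizes. The first ingredient does this on every graph.

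\begin{theorem}[Fugacity bound]\label{thm:fug}
Let $D>\Delta+2$ and $q\ge\Delta+3$. If $M_c\le n/D$ for all $c$, then $\rho(\vl)\le\Delta/(D-\Delta-2)$.
\end{theorem}

For large $\Delta$, the density $\frac e{(1+e)\Delta}$ thus corresponds to $\rho=e$.

\subsection{Rapid Mixing with Unequal Fugacities}
The second ingredient samples the coloring model up to $\rho=e$.

\begin{theorem}[Sampling the coloring model]\label{thm:mix}
Fix $\Delta$, $q\ge\Delta+3$ and $r$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $r<e$, and $\Delta$ is sufficiently large in terms of $r$ alone;
\item[(b)] $\Delta\ge2$ and $r=\frac\Delta{\Delta-1}+\delta$, where $\delta>0$ is sufficiently small in terms of $\Delta$ and $q$.
\end{enumerate}
Then, uniformly over all $G$ and all $\vl$ with $\rho(\vl)\le r$, we have $\Var X_c=O(M_c)$ for every $c$. Moreover, $\mu_{\vl}$ can be $\eps$-sampled in time $O(n^2+n\log(1/\eps))$ in case (a) and $O(n\log(n/\eps))$ in case (b).
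\end{theorem}

For equal fugacities, case (a) is the range of Yang's theorem \cite{Yang}, and our proof follows that paper's plan. From it we take the splitting of the generator into single-color operators, their comparison with the full generator, and the use of ``ghost colors'' to expose a hard-core model inside each color class.

With unequal fugacities and heat-bath rates, these hidden hard-core models can have activities above the uniqueness threshold. The new idea is to recolor from $b$ to $c$ at rate $(1-a_b)a_c$. Individual activities may still exceed $e/\Delta$, but the activity-weighted adjacency matrix always has spectral radius at most $\rho(\vl)$, and this is enough. We also replace the resolvent argument of \cite{Yang} by an explicit test function.

\subsection{Organization}
Section \ref{sec:fug} proves Theorem \ref{thm:fug}, and Section \ref{sec:mix} proves Theorem \ref{thm:mix}. Section \ref{sec:samp} combines them with rejection sampling to obtain Theorems \ref{thm:main} and \ref{thm:all}. Section \ref{sec:hard} proves Theorem \ref{thm:hard}. Sums over pairs of vertices always range over ordered pairs.

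\section{The fugacity bound}\label{sec:fug}

\subsection{Main result}
We compare two colors at a time.

\begin{lemma}\label{lem:compare}
Let $b\ne c$ be colors with $\lambda_b\ge\lambda_c$ and $a([q]\setminus\{b,c\})\ge\Delta$. Then $M_b/a_b\ge M_c/a_c$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:fug}]
Normalize $\vl$ and let $b$ be a color of largest fugacity. By \eqref{eq:tail}, the lemma applies to every $c\ne b$. Hence
\[
n=\sum_cM_c\le\frac{M_b}{a_b}\,a([q])\le\frac nD\cdot\frac{\Delta+2a_b}{a_b}.
\]
Thus $a_b\le\Delta/(D-2)$, which is the claimed bound on $\lambda_b=a_b/(1-a_b)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:compare}}
We show that $Z$ is convex along a suitable curve by completing a square, in the spirit of Ginibre's lower bound on particle number fluctuations \cite{Gin}.

Let $\chi_b=1$, $\chi_c=-1$ and $\chi_i=0$ for the other colors, and write $\chi(B)=\sum_{i\in B}\chi_i$. Define $\vl(t)$ by $1+\lambda_i(t)=(1+\lambda_i)e^{\chi_it}$, and let $Z(t)=Z(\vl(t))$. Take any $t$ at which all fugacities are positive, and evaluate all quantities at $\vl(t)$. With $\psi_v=\chi_{\sigma(v)}/a_{\sigma(v)}$, differentiation gives
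\begin{equation}\label{eq:der}
\frac{Z'}Z=\frac{M_b}{a_b}-\frac{M_c}{a_c},\qquad
\frac{Z''}Z=\sum_v\E|\psi_v|+\sum_{u\ne v}\E[\psi_u\psi_v].
\end{equation}
There is $t_0\le0$ with $\lambda_b(t_0)=\lambda_c(t_0)$. All fugacities are positive on $[t_0,0]$, and $Z'(t_0)=0$ by symmetry. So it suffices to show that $Z''\ge0$.

Call the colors other than $b,c$ \emph{ordinary}. Let $P_v=\Gamma_v\cap\{b,c\}$ and $T_v=a(\Gamma_v\setminus P_v)$. Let $\varphi_v=1-a_{\sigma(v)}$ if $\sigma(v)$ is ordinary, and $\varphi_v=0$ otherwise. A neighbor $u$ with an ordinary color removes weight at most $1-\varphi_u<1$ from $T_v$, so $T_v>0$. If $|P_v|=1$, there are at most $\Delta-1$ such neighbors. Therefore
\begin{equation}\label{eq:T}
T_v\ge\sum_{u\in N(v)}\varphi_u+\one[|P_v|=1].
\end{equation}
Put $t_v=\varphi_v/T_v$ and $\vartheta_v=\chi_{\sigma(v)}+t_v\chi(P_v)$. For any fixed colors off $v$,
\begin{equation}\label{eq:unit}
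\sum_{i\in\Gamma_v}\lambda_i\,t_v(\sigma^{v,i})=1 .
\end{equation}
We compare \eqref{eq:der} with $\E(\sum_v\vartheta_v)^2$ term by term.

\emph{One vertex.} Since $\lambda_k/a_k=1+\lambda_k$, equation \eqref{eq:unit} gives $\E|\psi_v|=\P(\sigma(v)\in\{b,c\})+\E[t_v|P_v|]$. Hence
\[
\E|\psi_v|-\E\vartheta_v^2=\E\big[t_v|P_v|-t_v^2\one[|P_v|=1]\big].
\]

\emph{Two nonadjacent vertices.} By \eqref{eq:unit}, $\psi_v$ and $\vartheta_v$ have the same mean given the colors off $v$. Given the colors off $\{u,v\}$, the pairs $(\psi_u,\vartheta_u)$ and $(\psi_v,\vartheta_v)$ are independent. So $\E[\psi_u\psi_v]=\E[\vartheta_u\vartheta_v]$.

\emph{Two adjacent vertices.} Fix the colors off $\{u,v\}$. Let $\Sigma[\cdot]$ denote summation over the proper choices $(i,j)$ of colors at $(u,v)$, with weight $\lambda_i\lambda_j$. Let $P_u^*$ be the set of colors in $\{b,c\}$ absent from $N(u)\setminus\{v\}$, and define $P_v^*$ likewise. Put
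\[
m=|P_u^*\cap P_v^*|,\qquad s=\chi(P_u^*)\chi(P_v^*),\qquad\Xi=\Sigma[t_ut_v].
\]
Then $s\le m$, because $s>0$ forces $P_u^*=P_v^*$ to be a single color. Also $\Xi\ge1$. Indeed, let $\pi(i,j)\propto a_ia_j$ be the probability measure on proper pairs of ordinary colors, with marginals $\pi_u,\pi_v$. Then $\Xi=\sum_{i,j}\pi(i,j)^2/(\pi_u(i)\pi_v(j))$, which is at least $1$ by Cauchy--Schwarz.

Let $(k,l)$ range over the pairs in $P_u^*\times P_v^*$ with $k\ne l$, so that $\sum\chi_k\chi_l=s-m$. Using \eqref{eq:unit} for the terms in which exactly one endpoint has an ordinary color, we get
\[
\Sigma[\psi_u\psi_v]=\sum\chi_k\chi_l(1+\lambda_k)(1+\lambda_l),\qquad
\Sigma[\vartheta_u\vartheta_v]=\sum\chi_k\chi_l(\lambda_k\lambda_l+\lambda_k+\lambda_l)+s\Xi .
\]
The difference is $s-m-s\Xi=(m-s)(\Xi-1)-m\Xi\ge-m\Xi$. Therefore
\[
\E[\psi_u\psi_v]-\E[\vartheta_u\vartheta_v]\ge-\E\big[t_ut_v|P_u\cap P_v|\big].
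\]

Add the three cases, and use $t_ut_v\le\frac12\varphi_u\varphi_v(T_u^{-2}+T_v^{-2})$ and $t_v\le1/T_v$. This gives
\[
\frac{Z''}Z\ge\E\Big(\sum_v\vartheta_v\Big)^2+\E\sum_v\frac{t_v|P_v|}{T_v}\Big(T_v-\one[|P_v|=1]-\sum_{u\in N(v)}\varphi_u\Big),
\]
which is nonnegative by \eqref{eq:T}. \qed

\section{Rapid mixing}\label{sec:mix}

\subsection{Overview}
In this section $\vl$ is normalized and $\max_c\lambda_c\le r$. In each case of Theorem \ref{thm:mix} we give a chain that is reversible for $\mu=\mu_{\vl}$, updates one uniformly random vertex per step, and has spectral gap $\Omega(1/n)$. Both chains allow every single-vertex recoloring, so they are irreducible on proper colorings, as $q\ge\Delta+2$.

The variance bound follows from the gap. The Dirichlet form of $X_c$ is the stationary probability that $X_c$ decreases in one step, which is at most $M_c/n$. Hence $\Var X_c=O(M_c)$.

\subsection{Path coupling: proof of case (b)}
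Define a chain on $[q]^V$ as follows. Choose a vertex $v$ and a color $j$ uniformly. If $j$ is absent from $N(v)$, recolor $v$ with $j$ with probability $\lambda_j/(\lambda_j+\lambda_{\sigma(v)})$. The proper colorings form a closed class, on which the chain is reversible for $\mu$.

Consider two states that differ only at $v$, where they have colors $b$ and $c$ with $\lambda_b\ge\lambda_c$. Update the same vertex in both, and couple the new colors optimally. Put $h_j=\lambda_j/(\lambda_j+\lambda_b)$ for $j\ne b$, and $h_b=1-h_c$.

An update at $v$ makes the states equal with probability at least $q^{-1}\sum_{j\in\Gamma_v}h_j$. At a neighbor of color $i$, the possible moves differ only in that a move to $b$ may be allowed in just one state, and a move to $c$ in just the other. Each of these two moves either changes nothing or has probability at most $(1-h_i)/q$. Pairing them, a disagreement is created with probability at most $(1-h_i)/q$. Other updates create no disagreement. So $qn$ times the expected change in Hamming distance is at most
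\begin{equation}\label{eq:drift}
\sum_{u\in N(v)}(1-h_{\sigma(u)})-\sum_{j\in\Gamma_v}h_j\le\Delta-\sum_jh_j\le\Delta-1-\sum_{j\ne b,c}\frac{\lambda_j}{\lambda_j+r}.
\end{equation}
Now
\[
\frac{\lambda_j}{\lambda_j+r}=\frac{a_j}r+\frac{(r-1)\lambda_ja_j}{r(r+\lambda_j)}\ge\frac{a_j}r+\frac{(r-1)a_j^2}{2r^2}.
\]
By \eqref{eq:tail} and Cauchy--Schwarz, the last sum in \eqref{eq:drift} is at least $\Delta/r+(r-1)\Delta^2/(2r^2q)$. This exceeds $\Delta-1$ at $r=\Delta/(\Delta-1)$, and hence also for slightly larger $r$. The Hamming distance therefore contracts by a factor $1-\Omega(1/n)$. Path coupling gives mixing time $O(n\log(n/\eps))$ and spectral gap $\Omega(1/n)$ \cite[Chapters 13 and 14]{LP}. \qed

\subsection{A Poincar\'e inequality for hard-core models}
The hard-core model with activities $x_v>0$ gives each independent set $I$ a probability proportional to $\prod_{v\in I}x_v$. We need a Poincar\'e inequality for it under a spectral radius condition. The proof combines Weitz's recursion \cite{Wei} with the thinning argument behind the field dynamics \cite{CFYZ,CE}. Related conditions appear in \cite{Hay,SSSY}.

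\begin{lemma}\label{lem:hc}
For every $r<e$ there is $K=K(r)$ with the following property. Suppose there are numbers $z_v\in[1,7]$ with $\sum_{u\in N(v)}x_uz_u\le rz_v$ for all $v$. Then every function $g$ satisfies
\[
\Var g\le K\,\E\sum_{v\in I}\big(g(I)-g(I-v)\big)^2 .
\]
\end{lemma}

\begin{proof}
Let $B=(1-\sqrt{r/e})^{-1}$ and fix $t\in(0,1]$. For an induced subgraph $H$ with activities $tx_v$, let $p_H(w)$ be the probability that $w$ is occupied, taken to be $0$ if $w\notin H$. Let $v\in H$ have neighbors $u_1,\dots,u_d$ in $H$, listed in a fixed order, and let $N[v]=N(v)\cup\{v\}$. Put $H_i=H-\{v,u_1,\dots,u_{i-1}\}$, $p_i=p_{H_i}(u_i)$, and
\[
y(H,v)=\sum_ip_i,\qquad J(H,v)=\sum_w|p_{H-v}(w)-p_{H-N[v]}(w)| .
\]
Write $y=y(H,v)$. Then $y\le\sum_itx_{u_i}\le trz_v$. Also $p_H(v)\le tx_v\prod_i(1-p_i)\le tx_ve^{-y}$, so
\begin{equation}\label{eq:py}
p_H(v)\,y(H,v)\le tx_v/e .
\end{equation}

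We claim that $J(H,v)\le B\sqrt{trz_vy}$, and we use induction on $|H|$. Deleting the neighbors one at a time, and conditioning in $H_i$ on whether $u_i$ is occupied, gives $J(H,v)\le\sum_ip_i(1+J(H_i,u_i))$. By induction, Cauchy--Schwarz, and \eqref{eq:py} applied to $(H_i,u_i)$,
\[
J(H,v)\le y+B\sqrt{tr}\,\sqrt y\,\Big(\sum_i\frac{tx_{u_i}z_{u_i}}e\Big)^{1/2}\le\big(1+B\sqrt{r/e}\big)\sqrt{trz_vy}=B\sqrt{trz_vy}.
\]
This proves the claim. In particular $J(H,v)\le7Brt$.

Let $\one_v$ indicate that $v$ is occupied. Row $v$ of the covariance matrix of these indicators has absolute sum at most $(1+7Brt)p_H(v)$. So that matrix is at most $(1+7Brt)\diag(p_H)$ in the semidefinite order. By duality,
\begin{equation}\label{eq:SI}
\sum_{v\in H}\frac{\Cov_H(g,\one_v)^2}{p_H(v)}\le(1+7Brt)\Var_Hg .
\end{equation}

Now draw $I$ with activities $x_v$, and give the vertices independent uniform labels in $[0,1]$. Let $I_t$ consist of the vertices of $I$ with label above $t$. Given $(I_{t'})_{t'\ge t}$, the set $I\setminus I_t$ follows the hard-core model with activities $tx_v$ on $H=G-N[I_t]$. When $t$ decreases by $dt$, a vertex $v\in H$ joins $I_t$ with probability $p_H(v)\,dt/t$, to first order. The martingale $\E[g\mid I_t]$ then jumps by $\Cov(g,\one_v\mid I_t)/p_H(v)$. Hence $\mathcal V(t)=\E\Var(g\mid I_t)$ satisfies
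\[
\mathcal V'(t)=\frac1t\,\E\sum_{v\in H}\frac{\Cov(g,\one_v\mid I_t)^2}{p_H(v)}\le\Big(\frac1t+7Br\Big)\mathcal V(t),
\]
by \eqref{eq:SI}. It follows that $\Var g=\mathcal V(1)\le e^{7Br}\lim_{t\to0}\mathcal V(t)/t$. This limit equals
\[
\E\sum_{v\notin N[I]}x_v\big(g(I+v)-g(I)\big)^2=\E\sum_{v\in I}\big(g(I)-g(I-v)\big)^2 .\qedhere
\]
\end{proof}

\subsection{The dynamics for case (a)}
For the rest of this section $r<e$, $\Delta\ge3$, and \emph{all constants in $O(\cdot)$ are absolute}, except in the final running time estimate. We have $a_c\le3/4$ and $a([q])\le\Delta+2$. Put $A_v=a(\Gamma_v)$ and $A_v^c=a(\Gamma_v\setminus\{c\})$. By \eqref{eq:tail},
\[
\Delta/4\le A_v^c\le A_v\le\Delta+2 .
\]
Define
\[
s_v=1-a_{\sigma(v)},\qquad w_{v,c}=s_va_c\one[c\in\Gamma_v],\qquad\nabla_{v,c}f(\sigma)=f(\sigma)-f(\sigma^{v,c}),
\]
and let $L_vf=\sum_cw_{v,c}\nabla_{v,c}f$ and $L=\sum_vL_v$. Given the colors off $v$, the product $\mu(\sigma)s_v(\sigma)$ is proportional to $a_{\sigma(v)}$. So $L_v$ is self-adjoint in $L^2(\mu)$, and
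\[
\cE_v:=\langle f,L_vf\rangle=\frac12\E\sum_cw_{v,c}(\nabla_{v,c}f)^2,\qquad\cE:=\sum_v\cE_v=\langle f,Lf\rangle .
\]

\begin{proposition}\label{prop:gap}
If $\Delta$ is sufficiently large in terms of $r$, then every nonzero eigenvalue of $L$ is at least $\Delta/(300K)$, where $K=K(r)\ge1$ is the constant from Lemma \ref{lem:hc}.
\end{proposition}

To prove this, fix an eigenfunction $f$ with eigenvalue $\gamma\Delta$, where $0<\gamma\le1$. Then $\|Lf\|^2=\gamma\Delta\cE$.

We first expand $\|Lf\|^2$, as is usual in the Bochner method \cite{BCDP,Yang}. For $u\ne v$, call $(b,c)\in\Gamma_u\times\Gamma_v$ \emph{compatible} unless $u\sim v$ and $b=c$. For a compatible pair, performing any subset of the two recolorings gives a proper coloring. The weight $\mu(\sigma)w_{u,b}w_{v,c}$ is proportional to $a_{\sigma(u)}a_{\sigma(v)}a_ba_c$, so it is the same at all four corners of this rectangle. The average of $\nabla_{u,b}f\,\nabla_{v,c}f$ over the four corners is $\frac14(\nabla_{u,b}\nabla_{v,c}f)^2$. Hence $\langle L_uf,L_vf\rangle=\cH_{uv}+\cC_{uv}$, where
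\begin{align*}
\cH_{uv}&=\frac14\E\sum_{(b,c)\text{ compatible}}w_{u,b}w_{v,c}(\nabla_{u,b}\nabla_{v,c}f)^2,\\
\cC_{uv}&=\one[u\sim v]\,\E\sum_cw_{u,c}w_{v,c}\nabla_{u,c}f\,\nabla_{v,c}f .
\end{align*}
Since all rates are at most $1$,
\begin{equation}\label{eq:conf}
\E\sum_cw_{u,c}w_{v,c}|\nabla_{u,c}f\,\nabla_{v,c}f|\le\cE_u+\cE_v .
\end{equation}
With $\cH=\sum_{u\ne v}\cH_{uv}$ we obtain
\begin{equation}\label{eq:boch}
\|Lf\|^2=\sum_v\|L_vf\|^2+\cH+\sum_{u\sim v}\cC_{uv},\qquad\text{and so}\qquad\cH\le3\Delta\cE .
\end{equation}

\subsection{Separating the colors}
Fix the colors off $v$, and give the functions on $\Gamma_v$ the inner product with weights $a_b$. Let $Q_v$ be the orthogonal projection onto the functions of mean zero. For $c\in\Gamma_v$ write $Q_v=\Pi_{v,c}+R_{v,c}$. Here $\Pi_{v,c}$ projects onto the centered indicator of $c$, and $R_{v,c}$ projects onto the mean-zero functions that vanish at $c$. For $c\notin\Gamma_v$ set $\Pi_{v,c}=R_{v,c}=0$. Explicitly, for $c\in\Gamma_v$ let
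\[
\bar f_{v,c}(\sigma)=\sum_{b\in\Gamma_v\setminus\{c\}}\frac{a_b}{A_v^c}f(\sigma^{v,b}),\qquad\omega_{v,c}(\sigma)=f(\sigma^{v,c})-\bar f_{v,c}(\sigma).
\]
Neither quantity depends on $\sigma(v)$, and
\begin{equation}\label{eq:proj}
\Pi_{v,c}f=\omega_{v,c}\Big(\one[\sigma(v)=c]-\frac{a_c}{A_v}\Big),\qquad R_{v,c}f=\one[\sigma(v)\ne c]\,(f-\bar f_{v,c}).
\end{equation}
The squared local norm of $\Pi_{v,c}f$ is $(A_v/A_v^c)\,a_c\,(Q_vf)(\sigma^{v,c})^2$. Also $L_v=s_vA_vQ_v$, so $\cE_v=\E[s_vA_v(Q_vf)^2]$. These two facts give
\begin{equation}\label{eq:local}
\sum_c\Pi_{v,c}\preceq\Big(1+\frac3\Delta\Big)Q_v,\qquad
\|s_vR_{v,c}f\|^2\le\E[s_v(Q_vf)^2]\le\frac{4\cE_v}\Delta .
\end{equation}
Define
\[
Y_c=\sum_vs_vA_v\Pi_{v,c}f,\qquad W_c=a_c\sum_vs_vR_{v,c}f .
\]

\begin{lemma}\label{lem:upper}
We have $\sum_c\|Y_c\|^2\le(2\gamma\Delta+O(1))\cE$.
\end{lemma}

\begin{proof}
It suffices to prove the two bounds
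\begin{equation}\label{eq:two}
\sum_c\|Y_c+W_c\|^2\le\|Lf\|^2+O(\cE),\qquad\sum_c\|W_c\|^2=O(\cE).
\end{equation}
We expand both over pairs of vertices.

Suppose that $u\ne v$ are nonadjacent, and that $T_u,T_v$ are self-adjoint for the local inner products. Then $\langle s_uT_uf,s_vT_vf\rangle$ is a positive combination, over the colorings off $\{u,v\}$, of the quadratic forms of $T_u\otimes T_v$ at $f$. In particular it is monotone in the semidefinite order on $T_u\otimes T_v$. The operator $A_uA_v\,Q_u\otimes Q_v$ gives $\cH_{uv}$.

\emph{The first bound.} Let $L_{v,c}=s_v(A_v\Pi_{v,c}+a_cR_{v,c})$, so that $Y_c+W_c=\sum_vL_{v,c}f$. By \eqref{eq:proj}, $L_{v,c}f$ equals $L_vf$ if $\sigma(v)=c$, and equals $w_{v,c}\nabla_{v,c}f$ otherwise. Therefore
\[
\sum_c\|L_{v,c}f\|^2\le\|L_vf\|^2+2\cE_v .
\]
If $u\sim v$, then $L_{u,c}f\cdot L_{v,c}f$ vanishes unless $c\in\Gamma_u\cap\Gamma_v$, and in that case neither vertex has color $c$. So $\sum_c\langle L_{u,c}f,L_{v,c}f\rangle=\cC_{uv}$. If $u\ne v$ are nonadjacent, then \eqref{eq:local}, $R_{v,c}\preceq Q_v$ and $\sum_ca_c^2=O(\Delta)$ give
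\[
\sum_c\Big(\Pi_{u,c}+\frac{a_c}{A_u}R_{u,c}\Big)\otimes\Big(\Pi_{v,c}+\frac{a_c}{A_v}R_{v,c}\Big)\preceq\big(1+O(1/\Delta)\big)Q_u\otimes Q_v .
\]
This pair thus contributes at most $(1+O(1/\Delta))\cH_{uv}$. Summing over all pairs and using \eqref{eq:boch} proves the first bound.

\emph{The second bound.} By \eqref{eq:local}, the terms with $u=v$ contribute $O(\cE)$. For nonadjacent $u\ne v$ we have $\sum_ca_c^2R_{u,c}\otimes R_{v,c}\preceq(\Delta+2)Q_u\otimes Q_v$, so the pair contributes $O(\cH_{uv}/\Delta)$.

Now let $u\sim v$, fix $c$, and put $P=s_uR_{u,c}f\cdot s_vR_{v,c}f$. By \eqref{eq:local}, $\E|P|\le2(\cE_u+\cE_v)/\Delta$. Let $B_u$ be the $a$-weight of the colors other than $c$ that are absent from $N(u)\setminus\{v\}$, and define $B_v$ likewise. Then $B_u-1\le A_u^c\le B_u$, and similarly for $v$. Hence
\[
\E P=\E\Big[\frac{A_u^cA_v^c}{B_uB_v}P\Big]+O\Big(\frac{\cE_u+\cE_v}{\Delta^2}\Big).
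\]
By \eqref{eq:proj}, the expectation on the right equals
\[
\E\Big[\frac{\one[c\in\Gamma_u\cap\Gamma_v]}{B_uB_v}\sum_{b,b'\ne c}w_{u,b}w_{v,b'}\nabla_{u,b}f\,\nabla_{v,b'}f\Big].
\]
The prefactor is at most $16/\Delta^2$, and it is constant on every rectangle in which $u$ and $v$ avoid the color $c$. Averaging over corners, the terms with $b\ne b'$ give at most $16\cH_{uv}/\Delta^2$. By \eqref{eq:conf}, the terms with $b=b'$ give at most $16(\cE_u+\cE_v)/\Delta^2$. After multiplying by $a_c^2$ and summing over $c$, the pair contributes at most $O((\cH_{uv}+\cE_u+\cE_v)/\Delta)$. The total over all pairs is $O(\cH/\Delta+\cE)=O(\cE)$.
\end{proof}

\subsection{The hidden hard-core models}

\begin{lemma}\label{lem:lower}
If $\Delta$ exceeds an absolute constant, then $\sum_c\|Y_c\|^2\ge\Delta\cE/(144K)$.
\end{lemma}

\begin{proof}
Fix $c$, draw $\sigma\sim\mu$, and let $I=\sigma^{-1}(c)$. Independently give each $v\in I$ a ghost color $\eta(v)\in\Gamma_v\setminus\{c\}$, choosing $b$ with probability $a_b/A_v^c$. Let $\eta=\sigma$ off $I$. Then $\eta$ is a proper coloring without the color $c$, and $(\eta,I)$ determines $\sigma$. Every such $\eta$ occurs together with every independent set $I$. If $v$ has no neighbor in $I$, then $A_v^c(\sigma)=A_v^c(\eta)$. The probability of $(\eta,I)$ is therefore proportional to
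\[
\prod_{v\in V}\lambda_{\eta(v)}\prod_{v\in I}x_v,\qquad\text{where}\quad x_v=\frac{\lambda_c(1-a_{\eta(v)})}{A_v^c(\eta)} .
\]
So, given $\eta$, the set $I$ follows the hard-core model with activities $x_v$. The rates were chosen to obtain the following inequality, which holds for every $\eta$ by \eqref{eq:tail}:
\[
\sum_{u\in N(v)}x_uA_u^c(\eta)\le\lambda_c\Big(\Delta-\sum_{u\in N(v)}a_{\eta(u)}\Big)\le rA_v^c(\eta).
\]
Thus Lemma \ref{lem:hc} applies, with $z_v=4A_v^c(\eta)/\Delta$.

\emph{Summation by parts.} By \eqref{eq:proj},
\[
Y_c=(1-a_c)\sum_{v:\,c\in\Gamma_v(\sigma)}A_v^c\,\omega_{v,c}\big(\one[v\in I]-x_v\one[v\notin I]\big).
\]
Pairing $I$ with $I-v$ shows that every function $g(\eta,I)$ satisfies
\begin{equation}\label{eq:parts}
\E[Y_cg]=\E\sum_{v\in I}(1-a_c)A_v^c\,\omega_{v,c}\,\big(g(\eta,I)-g(\eta,I-v)\big).
\end{equation}
In particular, $\E[Y_c\mid\eta]=0$.

\emph{A test function.} For $u\in I$ let $\xi_u(\eta,I)=f(\sigma^{u,\eta(u)})-\bar f_{u,c}(\sigma)$, and put
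\[
g_c(\eta,I)=f(\sigma)+\sum_{u\in I}\xi_u(\eta,I).
\]
For $v\in I$ we then have $g_c(\eta,I)-g_c(\eta,I-v)=\omega_{v,c}+\beta_{v,c}$, where
\[
\beta_{v,c}=\sum_{u\in I-v}\xi_{uv},\qquad\xi_{uv}=\xi_u(\eta,I)-\xi_u(\eta,I-v).
\]
We show that the error $\beta_{v,c}$ is small. Condition on $\sigma$ and $\eta(v)$. Since $u$ and $v$ are nonadjacent, $\xi_{uv}$ equals $(\nabla_{v,\eta(v)}f)(\sigma^{u,\eta(u)})$ minus its mean over $\eta(u)$. So the variables $\xi_{uv}$, for $u\in I-v$, are independent and centered. Expressing a variance through two independent copies gives
\[
\E[\xi_{uv}^2\mid\sigma]=\frac12\sum_{b,b'\in\Gamma_u\setminus\{c\}}\ \sum_{d\in\Gamma_v\setminus\{c\}}\frac{a_ba_{b'}a_d}{(A_u^c)^2A_v^c}\,(\nabla_{u,b'}\nabla_{v,d}f)(\sigma^{u,b})^2 .
\]
Put $\tau=\sigma^{u,b}$. We have $\mu(\sigma)a_b=\mu(\tau)\lambda_cs_u(\tau)$ and $\lambda_c\le12(1-a_c)=12s_v(\tau)$. Hence
\[
\mu(\sigma)a_ba_{b'}a_d\le12\,\mu(\tau)\,w_{u,b'}(\tau)\,w_{v,d}(\tau).
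\]
For fixed $u$ and $v$, the coloring $\tau$ determines $(c,\sigma,b)$, because $c=\tau(v)$. Summing over all colors and using \eqref{eq:boch}, we find
\begin{equation}\label{eq:err}
\sum_c\E\sum_{v\in I}\beta_{v,c}^2=O(\cH/\Delta^3)=O(\cE/\Delta^2).
\end{equation}

\emph{Conclusion.} Let $\|\omega\|_*^2=\sum_c\E\sum_{v\in I}(1-a_c)A_v^c\omega_{v,c}^2$, and define $\|\beta\|_*$ in the same way. The weights $(1-a_c)A_v^c$ lie in $[\Delta/16,\Delta+2]$. When $\sigma(v)=c$ we have $Q_vf=\omega_{v,c}A_v^c/A_v$, so $\|\omega\|_*^2\ge\cE$. By \eqref{eq:err}, $\|\beta\|_*\le\|\omega\|_*/2$ once $\Delta$ is large. Now \eqref{eq:parts}, Cauchy--Schwarz and Lemma \ref{lem:hc} give
\begin{align*}
\frac12\|\omega\|_*^2\le\sum_c\E[Y_cg_c]
&\le\Big(\sum_c\|Y_c\|^2\Big)^{1/2}\Big(\sum_c\E\Var(g_c\mid\eta)\Big)^{1/2}\\
&\le\Big(\sum_c\|Y_c\|^2\Big)^{1/2}\Big(\frac{16K}\Delta\Big)^{1/2}\cdot\frac32\|\omega\|_* .
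\end{align*}
Rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap} and Theorem \ref{thm:mix}(a)]
Lemmas \ref{lem:upper} and \ref{lem:lower} give $2\gamma+O(1/\Delta)\ge1/(144K)$. So $\gamma\ge1/(300K)$ when $\Delta$ is large in terms of $r$.

For the theorem, choose $(v,c)$ uniformly and recolor $v$ with $c$ with probability $w_{v,c}/2$. This lazy chain has transition matrix $\mathrm{Id}-L/(2qn)$, so its gap is $\Omega(1/n)$. Start it from a greedy coloring $\sigma_0$ that uses the $\Delta+1$ colors of largest fugacity. By \eqref{eq:tail}, each of these fugacities is at least $\Delta/((1+r)q)$, so $\mu(\sigma_0)\ge e^{-O(n)}$. The chain is therefore within $\eps$ of $\mu$ after $O(n(n+\log(1/\eps)))$ steps.
\end{proof}

\section{Sampling skewed colorings}\label{sec:samp}

\begin{proposition}\label{prop:red}
Let $\Delta,q,r$ be as in Theorem \ref{thm:mix}, and fix $D>\Delta+2+\Delta/r$. If $1\le n_c\le n/D$ for all $c$, then a uniform $\vec n$-coloring can be $\eps$-sampled in time $n^2\polylog(n/\eps)$ in case (a), and in time $n\polylog(n/\eps)$ in case (b).
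\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:all}]
For Theorem \ref{thm:main} we may assume that $\delta$ is small. Take $D=(1+1/e+\delta)\Delta$, so that $n_c\le n/D$, and take $1/r=1/e+\delta/2$. Then $D>\Delta+2+\Delta/r$ once $\Delta>4/\delta$. For Theorem \ref{thm:all}, any $r>\Delta/(\Delta-1)$ satisfies $\Delta+2+\Delta/r<2\Delta+1$, so we can take $D<2\Delta+1$. In both cases we first discard the colors with $n_c=0$. At least $D>\Delta+2$ colors remain.
\end{proof}

We now prove the proposition. We may assume that $n$ is large, since bounded instances can be enumerated and have a solution by \cite{Bir}. Let $n_1$ be the largest class size. Use the coordinates $\theta_c=\log(\lambda_c/\lambda_1)$ for $2\le c\le q$, and let
\[
\mathcal D=\{\theta:\ \theta_c\le0\text{ for all }c,\ \ \rho(\vl)\le r\}.
\]

\subsection{Binomial structure}
As in \cite{JPSS,KPP}, we use a well-separated set of vertices. Greedily choose at least $n/(\Delta+1)^3$ vertices at pairwise distance at least $4$, and split them evenly into sets $S_2,\dots,S_q$. For a coloring $\sigma$ put
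\[
F_c=\{v\in S_c:\ \sigma(v)\in\{1,c\}\subseteq\Gamma_v\}.
\]
Let $\cF$ record the sets $F_c$ and the colors outside their union. Given $\cF$, the vertices of these sets are colored independently. A vertex of $F_c$ has color $c$ with probability $p_c=\lambda_c/(\lambda_1+\lambda_c)\le1/2$, and color $1$ otherwise. So $X_2,\dots,X_q$ are conditionally independent, and $X_c$ is a known shift of a binomial variable $B_c\sim\mathrm{Bin}(|F_c|,p_c)$.

\begin{lemma}\label{lem:bin}
There are constants $\kappa>0$ and $C>1$ such that the following holds for all $\theta\in\mathcal D$. The event $\cG$ that $|F_c|\ge\kappa n$ for all $c\ge2$ has probability at least $1-e^{-\kappa n}$. Moreover, for $c\ge2$,
\[
C^{-1}ne^{\theta_c}\le M_c\le Cne^{\theta_c},\qquad
C^{-1}\diag(M_c)\preceq\Cov(X_2,\dots,X_q)\preceq C\diag(M_c).
\]
\end{lemma}

\begin{proof}
Normalize $\vl$. By \eqref{eq:tail}, whatever the other colors are, a vertex avoids $\{1,c\}$ with probability at least $\beta=\Delta/((1+r)qr)$. Condition on the colors outside the closed neighborhoods of the chosen vertices. These neighborhoods are then independent. Revealing $N(v)$ one vertex at a time shows that each $v\in S_c$ lies in $F_c$ with probability at least $\beta^\Delta/q$. The Chernoff bound gives the first claim.

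The lower bounds $M_c=\Omega(ne^{\theta_c})$ and $\Cov\succeq\Omega(1)\diag(ne^{\theta_c})$ follow by conditioning on $\cF$. By \eqref{eq:tail}, $M_c\le n\lambda_c(1+r)/\Delta=O(ne^{\theta_c})$. Finally, $\Cov\preceq q\diag(\Var X_c)$, and $\Var X_c=O(M_c)$ by Theorem \ref{thm:mix}.
\end{proof}

\subsection{Finding the fugacities}
We aim slightly below $n_c$ for $c\ge2$, so that even classes of constant size are rarely overfilled. Let $C_1=C^3$ and $A=\sqrt{4q(C_1+1)}$. Define $m_c>0$ by
\[
m_c+A\sqrt{m_c}=n_c\quad(c\ge2),\qquad m_1=n-\sum_{c\ge2}m_c=n_1+O(\sqrt n).
\]
Then $m_1>m_c\ge(A+1)^{-2}$ for all $c\ge2$.

\begin{lemma}\label{lem:find}
Using $O(\log n\log(n/\eps))$ samples from coloring models in $\mathcal D$, one can find $\theta\in\mathcal D$ such that, with probability at least $1-\eps/4$, we have $|M_c-m_c|\le\sqrt{m_c}$ and $C^{-2}m_c\le M_c\le C^2m_c$ for all $c\ge2$.
\end{lemma}

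\begin{proof}
Fix $D'$ with $\Delta+2+\Delta/r<D'<D$, and let $r'=\Delta/(D'-\Delta-2)<r$. Since $n$ is large, $m_c\le n/D'$ for all $c$.

We first show that some $\theta^*$ has mean vector exactly $\vec m$. The polytope $\{x\in[0,\frac n{\Delta+1}]^q:\sum x_c=n\}$ contains $\vec m$ in its relative interior. Its vertices are the vectors $\frac n{\Delta+1}\one_B$ with $|B|=\Delta+1$. Each of them is an average of class size vectors: color $G$ greedily from $B$, and permute the colors in all ways. Hence the convex function
\[
\Phi(\theta)=\log Z(1,e^{\theta_2},\dots,e^{\theta_q})-\sum_{c\ge2}m_c\theta_c
\]
tends to infinity as $\|\theta\|\to\infty$, and it has a minimizer $\theta^*$. Its gradient is $(M_c-m_c)_{c\ge2}$, so $\vec M=\vec m$ at $\theta^*$. By Theorem \ref{thm:fug}, $\rho\le r'$ there. By Lemma \ref{lem:compare}, a color of largest fugacity has the largest mean, so $\theta^*_c\le0$ for all $c$. By Lemma \ref{lem:bin}, $\theta^*$ lies in the box
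\[
\{\theta:\ \theta_c\le0\text{ and }|\theta_c-\log(m_c/n)|\le\log C\text{ for all }c\ge2\}.
\]

Split this box into $O(1)$ boxes of side at most $t=\frac12\log(r/r')$, and keep those whose center has $\rho\le e^tr'$. By \eqref{eq:cont}, a box containing $\theta^*$ is kept, and all kept boxes lie in $\mathcal D$. On them, Lemma \ref{lem:bin} gives $C^{-2}m_c\le M_c\le C^2m_c$. The Hessian of $\Phi$ is the covariance matrix. So in the coordinates $y_c=\sqrt{m_c}\,\theta_c$ its eigenvalues lie in $[C_1^{-1},C_1]$.

In each kept box, run projected gradient descent in the coordinates $y$ with step size $1/C_1$. The exact step is a contraction with factor $1-C_1^{-2}$. The gradient is the mean of the vector $((X_c-m_c)/\sqrt{m_c})_{c\ge2}$, whose entries have variance at most $C_1$. A median of means of $O(\log(n/\eps))$ samples estimates it to within $\zeta=1/(2C_1^2+2)$ in Euclidean norm, with failure probability at most $\eps/n$.

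Suppose that all estimates succeed. After $O(\log n)$ steps, the run in a box containing $\theta^*$ is within distance $2C_1\zeta$ of the minimizer, so its gradient has norm at most $2C_1^2\zeta$. Among the final points of all runs, return the one with the smallest estimated gradient norm. Its true gradient has norm at most $(2C_1^2+2)\zeta=1$.
\end{proof}

\subsection{Rejection sampling}
Fix $\theta$ as in Lemma \ref{lem:find}. Given $\cF$, the event $\vec X=\vec n$ says that each $B_c$ equals a known integer $k_c$. Put
\[
\pi(\cF)=\P(\vec X=\vec n\mid\cF)=\prod_{c\ge2}\P(B_c=k_c\mid\cF).
\]
On $\cG$ the mean $\beta_c=|F_c|p_c$ is $\Theta(m_c)$, and in particular it is $\Omega(1)$. By Stirling's formula, $\P(B_c=k\mid\cF)=O(m_c^{-1/2})$ for all $k$. It is also $\Omega(m_c^{-1/2})$ for all integers $k\ge0$ with $|k-\beta_c|=O(\sqrt{m_c})$. Thus on $\cG$ we have $\pi(\cF)\le\pi_{\max}:=C_2\prod_{c\ge2}m_c^{-1/2}$ for a constant $C_2$.

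Since $\E(X_c-m_c)^2\le(C_1+1)m_c$, with probability at least $3/4$ we have
\[
0\le n_c-X_c\le2A\sqrt{m_c}\qquad\text{for all }c\ge2 .
\]
By Chebyshev's inequality, with probability at least $7/8$ we have $|B_c-\beta_c|\le\sqrt{8q\beta_c}$ for all $c\ge2$. Now $k_c=B_c+n_c-X_c$. So with probability at least $1/2$, the event $\cG$ holds and every $k_c$ is nonnegative and within $O(\sqrt{m_c})$ of $\beta_c$. It follows that
\begin{equation}\label{eq:acc}
\E[\one_{\cG}\,\pi(\cF)]=\Omega(\pi_{\max}),\qquad\text{and so}\qquad\P(\vec X=\vec n)=\Omega(n^{-q/2}).
\end{equation}

We finish by probabilistic divide-and-conquer \cite{AD}, which was used for independent sets in \cite{JPSS}:
\begin{enumerate}
\item Draw $\sigma\sim\mu_{\vl}$ and compute $\cF$.
\item Accept with probability $\one_{\cG}\,\pi(\cF)/\pi_{\max}$. On rejection, return to step (1).
\item For each $c\ge2$, give color $c$ to a uniform $k_c$-subset of $F_c$, and color $1$ to the rest of $F_c$.
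\end{enumerate}
The output has law $\mu_{\vl}(\,\cdot\mid\vec X=\vec n,\ \cG)$. By \eqref{eq:acc}, $O(\log(2/\eps))$ trials suffice except with probability $\eps/4$. By \eqref{eq:acc} and Lemma \ref{lem:bin}, the output law is within $O(n^{q/2}e^{-\kappa n})$ of uniform.

If this last bound exceeds $\eps/4$, then $n=O(\log(2/\eps))$. In that case we instead draw from $\mu_{\vl}$ until $\vec X=\vec n$, which takes $O(n^{q/2}\log(2/\eps))=\polylog(n/\eps)$ trials except with probability $\eps/4$.

Altogether we use $\polylog(n/\eps)$ samples from models in $\mathcal D$. Theorem \ref{thm:mix} supplies them with total error $\eps/4$ within the stated time. This proves Proposition \ref{prop:red}. \qed

\section{Hardness}\label{sec:hard}

We use the following theorem of Sly and Sun \cite{SS}; see also \cite{GSV}. For $\Delta\ge3$ and $x>\lambda_*(\Delta)$ there is $\zeta>0$ such that, unless NP${}={}$RP, no randomized polynomial-time algorithm approximates the hard-core partition function at activity $x$ within a factor $e^{\zeta h}$ on all $\Delta$-regular graphs with $h$ vertices.

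Following Davies and Perkins \cite{DP}, we pad the input with cliques. One large color class will be the independent set. The next lemma shows that many small classes barely affect its distribution on the exponential scale.

\begin{lemma}\label{lem:switch}
Consider a graph with $m$ vertices and maximum degree at most $\Delta$. Prescribe class sizes that sum to $m$ and are each at most $s\le m/(4\Delta+2)$. A uniform assignment of colors with these class sizes is proper with probability at least $e^{-2\Delta s}$.
\end{lemma}

\begin{proof}
Impose the edge constraints one at a time. Let $\Omega$ be the set of assignments that satisfy the constraints so far, and let $uv$ be the next edge. Suppose that $\sigma\in\Omega$ has $\sigma(u)=\sigma(v)$. There are at least $m-(2\Delta+1)s\ge m/2$ vertices $y$ whose color does not appear on $N[u]$ and which have no neighbor of color $\sigma(u)$. Swapping the colors of $u$ and $y$ gives some $\tau\in\Omega$ with $\tau(y)=\tau(v)$. Each $\tau$ arises in at most $s$ ways, so at most a fraction $2s/m$ of $\Omega$ violates the new constraint. The required probability is thus at least $(1-2s/m)^{\Delta m/2}\ge e^{-2\Delta s}$.
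\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Choose $x>\lambda_*$ with $x/(1+(\Delta+1)x)<\alpha$, and let $\zeta$ be as above. Let $H$ be a $\Delta$-regular graph with $h$ vertices, where $h$ is large, and let $i_j$ be its number of independent sets of size $j$. Put $F(\theta)=\log\sum_ji_je^{\theta j}$, so that $0\le F(\theta)\le he^\theta$. We will estimate $F(\log x)$ to within $\zeta h$.

Choose equally spaced points $\theta_0<\dots<\theta_T=\log x$, with $e^{\theta_0}\le\zeta/4$ and spacing $d\le\zeta/4$. Let $\delta=\zeta/(2T)$. Call $j\in\{0,\dots,h\}$ \emph{typical} for $\theta$ if $i_je^{\theta j}\ge e^{F(\theta)-\delta h}$. In that case $F(\theta')\ge F(\theta)+j(\theta'-\theta)-\delta h$ for all $\theta'$. If $j_t$ is typical for $\theta_t$ for every $t$, then
\[
dj_t-\delta h\le F(\theta_{t+1})-F(\theta_t)\le dj_{t+1}+\delta h .
\]
Summing gives $|F(\theta_T)-d\sum_{t<T}j_t|\le(e^{\theta_0}+d+T\delta)h\le\zeta h$. It remains to find a typical $j$ for each of the constantly many values $\theta=\theta_t$.

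Let $G$ be the disjoint union of $H$ and $\ell=Rh$ copies of $K_{\Delta+1}$, where $R$ is a large constant integer. Put
\[
k=\Big\lfloor\frac{(\Delta+1)e^\theta}{1+(\Delta+1)e^\theta}\,\ell\Big\rfloor\le\alpha n .
\]
The number of independent $k$-sets of $G$ with $j$ vertices in $H$ is $i_jw_j$, where $w_j=\binom\ell{k-j}(\Delta+1)^{k-j}$. For $0\le j<h$,
\[
\frac{w_{j+1}}{w_j}=\frac{k-j}{(\Delta+1)(\ell-k+j+1)}=e^{\theta+O(1/R)} .
\]
Fix $R$ so large that $|\log(w_j/w_0)-\theta j|\le\delta h/8$ for all $j\le h$ and all $t$.

Let $n_1=k$, and let $n_2,\dots,n_q$ be as equal as possible. Each of them is at most $s=2(n-k)/(q-1)$. Since $n=(1+R(\Delta+1))h$, we can fix a constant $q$ so large that
\[
s\le\alpha n,\qquad s\le\frac{n-k}{4\Delta+2},\qquad2\Delta s\le\frac{\delta h}4 .
\]
By Lemma \ref{lem:switch}, every independent $k$-set is the first color class of between $e^{-\delta h/4}\mathcal N$ and $\mathcal N$ of the $\vec n$-colorings, where $\mathcal N=(n-k)!/\prod_{c\ge2}n_c!$. So a uniform $\vec n$-coloring has exactly $j$ vertices of color $1$ in $H$ with probability at most $e^{\delta h/2}\,i_je^{\theta j-F(\theta)}$. This number $j$ is therefore typical except with probability at most $(h+1)e^{-\delta h/2}$.

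A sampler as in the theorem, called once for each $t$ with $\eps=1/(10(T+1))$, would thus estimate $F(\log x)$ to within $\zeta h$ with probability at least $3/4$. This implies NP${}={}$RP.
\end{proof}

\end{document}
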